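\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\mz}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\const}{\langle\mathbf 1\rangle}
\newcommand{\K}{\mathrm K}
\newcommand{\Sy}{\mathrm S}
\newcommand{\Al}{\mathrm A}
\newcommand{\M}{\mathrm M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\GD}{\mathrm{GD}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

\title{Locally primitive graphs of order twice a prime power}
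\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected locally primitive graph is {\em basic} if every nontrivial normal subgroup of its automorphism group has at most two orbits on vertices. Let $p$ be a prime. Feng, Zhou and Li found the basic pentavalent symmetric graphs of order $2p^n$ and their automorphism groups. In this paper the restriction on the valency is removed. Apart from four explicit families and five sporadic graphs, the basic locally primitive graphs of order $2p^n$ correspond bijectively to equivalence classes of certain linear codes over $\F_p$, and the stabilizer of a vertex in the full automorphism group is the permutation group of the code.

The codes are then determined in two cases. This gives explicit lists, free of repetitions and with full automorphism groups, of the basic $2$-arc-transitive graphs of order $2p^n$ for every odd $p$ and every valency, and of the basic symmetric graphs of order $2p^n$ for every $p$ and every odd prime valency.

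\medskip
\noindent{\bf Key Words:} Symmetric graph, locally primitive graph, basic graph, Cayley graph, linear code.\\
\noindent{\bf 2020 Mathematics Subject Classification:} 05C25, 20B25, 94B05.
\end{abstract}

\section{Introduction}

For a permutation group $G$ and a point $\alpha$, we write $G_\alpha$ for the stabilizer of $\alpha$. The group is {\em semiregular} if all such stabilizers are trivial, and {\em regular} if it is also transitive. The symbols $\mz_n$, $\mathrm D_n$, $\Al_n$ and $\Sy_n$ stand for the cyclic group of order $n$, the dihedral group of order $2n$, and the alternating and symmetric groups of degree $n$. For an abelian group $V$, the generalized dihedral group $\GD_V=V\rtimes\langle h\rangle$ is its extension by an involution $h$ that inverts $V$. Throughout, $p$ is a prime and $n$ is a positive integer.

Graphs are finite, simple, connected and of valency at least $3$. The set of neighbors of a vertex $v$ of $\G$ is $\G(v)$. A vertex-transitive graph $\G$ is {\em symmetric}, {\em locally primitive} or {\em $2$-arc-transitive} if $\Aut(\G)_v$ is, respectively, transitive, primitive or $2$-transitive on $\G(v)$. Thus $2$-arc-transitive graphs and symmetric graphs of prime valency are locally primitive. If $\G$ is locally primitive and $1\ne N\lhd\Aut(\G)$ has more than two orbits, then $\G$ covers a smaller locally primitive graph of the same valency, whose vertices are the orbits of $N$. When there is no such $N$, the graph is called {\em basic}. Following Praeger~\cite{P85,P93}, one studies a class of locally primitive graphs by finding its basic members first and their covers afterwards.

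For graphs of order $2p^n$, the first step was carried out by Feng and Kwak~\cite{FK} for cubic symmetric graphs, by Zhou and Feng~\cite{ZF} for tetravalent $2$-arc-transitive graphs, and by Feng, Zhou and Li~\cite{FZL} for pentavalent symmetric graphs. For $p=2$, the basic $2$-arc-transitive graphs of all valencies are known from the work of Ivanov and Praeger~\cite{IP} and Li~\cite{Li}. There are also reduction theorems for arbitrary valency. Li, Pan and Ma~\cite{LPM} treated locally primitive graphs of prime power order, and Li and Ma~\cite{LM} treated bipartite ones of order $2p^n$. Most recently, Pan, Wu, Zhang and Zou~\cite{PWZZ} characterized the basic $2$-geodesic-transitive graphs of order $2p^n$ with $p$ odd, which include the non-complete $2$-arc-transitive ones. Each of these reductions has an affine case in which the graphs are not identified. In \cite[Theorem~1.1(1)(v)]{PWZZ}, for instance, the conclusion is that the graph is some biprimitive normal bi-Cayley graph on $\mz_p^n$. All the infinite families in~\cite{FZL} are of affine type. Prime-valent graphs of order $2p^n$ are also the subject of a paper by Pan and Li~\cite{PL}. We have not been able to consult it, and Section~\ref{s6} may overlap with it.

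In this paper we extend the main theorem of~\cite{FZL} to all valencies. Theorem~\ref{main} shows that a locally primitive graph of order $2p^n$ is basic if and only if it appears in Table~\ref{t1} or is the graph $\G(C)$ of a {\em basic code} $C$, as defined in Section~\ref{s3}. The theorem also gives the full automorphism groups and decides when two of the graphs are isomorphic. The graphs of Table~\ref{t1} come largely from \cite{LM,LPM,PWZZ}. We derive the table again because we need to know exactly which graphs are basic with respect to their full automorphism groups, and what those groups are.

Every primitive permutation group has basic codes in every characteristic, so for general locally primitive graphs the classification is a parametrization and not a list. It becomes a list for the two classes studied in \cite{FK,FZL,ZF}. For odd $p$, Theorem~\ref{twoarc} settles the affine case for $2$-arc-transitive graphs. There is one graph with stabilizer $\Sy_k$ for each pair $(k,p)\ne(3,3)$, there are five families coming from linear, unitary, Suzuki and Ree groups, and there are four further graphs, with stabilizers $\PSL(2,11)$, $\M_{11}$, $\mathrm{HS}$ and $\mathrm{Co}_3$. Theorem~\ref{prime} lists the basic symmetric graphs of each odd prime valency $r$. For $p\neq r$ there is one graph for each divisor $e$ of $r-1$ with $p^e\equiv1\pmod r$. The only others are $\K_{r+1}$, $\K_{r,r}$, the Petersen and Hoffman--Singleton graphs, a graph of order $2r^{r-2}$, and a family arising from projective spaces with $r$ points.

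The passage from graphs to quotients of permutation modules is the idea of~\cite{IP} for $p=2$. It also underlies the work of Malni\v c, Maru\v si\v c and Poto\v cnik~\cite{MMP} on elementary abelian covers, including those of dipoles of prime valency. Our results depend on the classification of finite simple groups through the results quoted below.

\section{Preliminaries}

We collect here the group-theoretic results to be used, and define the graphs of Table~\ref{t1}. If $\G$ is bipartite and $A=\Aut(\G)$, then $A^+$ denotes the subgroup of $A$ fixing both parts.

\begin{prop}[\cite{P85}]\label{quot}
Let $\G$ be locally primitive and $1\ne N\lhd\Aut(\G)$. If $N_v\ne1$, then $N_v$ is transitive on $\G(v)$. If $N$ has two orbits, then they are the parts of a bipartition. If $N$ has more than two orbits, then $N$ is semiregular and the quotient graph has the same valency as $\G$.
\end{prop}

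\begin{prop}[Guralnick~\cite{Gur}]\label{gur}
Let $T$ be a nonabelian simple group with a subgroup $K$ of index $p^a>1$. Then $K$ is maximal, and the action of $T$ on its cosets is one of the following: $\Al_{p^a}$ on $p^a$ points; $\PSL(d,q)$ on points or on hyperplanes; $\PSL(2,11)$ or $\M_{11}$ on $11$ points; $\M_{23}$ on $23$ points; $\PSU(4,2)$ on $27$ points. The last action has subdegrees $1,10,16$, and the others are $2$-transitive. For given $T$ and $p$ the subgroups $K$ form one conjugacy class, except for the two classes of $\PSL(2,11)$ and the point and hyperplane stabilizers of $\PSL(d,q)$ with $d\ge3$.
\end{prop}

The next result is a case of \cite[Theorem~1.1]{LL}, in the form recorded in \cite[Table~1 and Section~2]{PWZZ}. The subdegrees for $\M_{11}$ follow from its permutation character $1+10+11$.

\begin{prop}\label{twice}
Let $T$ be a nonabelian simple group acting on the cosets of a subgroup $L$ of index $2p^b$, where $p$ is odd. Then one of the following holds:
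\begin{enumerate}
\item[\rm(1)] $T$ is $2$-transitive;
\item[\rm(2)] $(T,L)=(\Al_5,\Sy_3)$, $(\PSU(3,5),\Al_7)$ or $(\PSU(4,3),\PSL(3,4))$, and $T$ is primitive with subdegrees $(1,3,6)$, $(1,7,42)$ or $(1,56,105)$, respectively;
\item[\rm(3)] $(T,L)=(\PSU(4,2),\mz_2^4\rtimes\mathrm D_5)$, of degree $162$;
\item[\rm(4)] $T=\M_{11}$ or $\PSL(d,q)$, $|N_T(L):L|=2$, and the subdegrees are $1,1,2p^b-2$.
\end{enumerate}
\end{prop}

The orbital graphs of valencies $3$ and $7$ in (2) are the Petersen and Hoffman--Singleton graphs. Denote those of valencies $56$ and $105$ by $\cG_{56}$ and $\cG_{105}$. These four graphs are known to have the automorphism groups in Table~\ref{t1}; see \cite{PWZZ}. For $(T,L)$ as in (3), let $\cG_{16}$ be the graph on the conjugates of $L$ in which two distinct conjugates are adjacent if they share a subgroup of order $5$.

The direct power $\K_t^{\times m}$ has as vertices the $m$-tuples over a set of size $t$, two tuples being adjacent if they differ in every coordinate.

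The letter $\cD$ will always denote one of the following symmetric designs on $p^a$ points, or its complement:
\begin{itemize}
\item the points and hyperplanes of $\mathrm{PG}(d-1,q)$, where $d\ge3$ and $(q^d-1)/(q-1)=p^a$;
\item the $2$-$(11,5,2)$ design, where $p^a=11$.
\end{itemize}
Let $\kappa$ be its block size. The group $\Aut(\cD)$ is $\PGaL(d,q)$ or $\PSL(2,11)$. In the projective case, Zsigmondy's theorem shows that $p$ is a primitive prime divisor of $q^d-1$. Hence $p$ is odd, $d$ is prime, and the Sylow $p$-subgroups of $\PSL(d,q)$ are the cyclic Singer groups of order $p^a$.

Let $\cB(\cD,m)$ be the bipartite graph on the $m$-tuples of points and the $m$-tuples of blocks of $\cD$, where $(x_1,\dots,x_m)$ is adjacent to $(B_1,\dots,B_m)$ if $x_i\in B_i$ for all $i$. This is a bidirect power in the sense of~\cite{LM}. For $m=1$, the Fano plane gives the Heawood graph, and the $2$-$(11,5,2)$ design gives a graph that we call $\cB_{11}$.

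\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
$\G$ & Order & Valency & $\Aut(\G)$\\ \hline
$\K_{p^n,p^n}$, $p^n\ge3$ & $2p^n$ & $p^n$ & $\Sy_{p^n}\wr\Sy_2$\\
$\K_{2p^n}$, $p$ odd & $2p^n$ & $2p^n-1$ & $\Sy_{2p^n}$\\
$\K_{2^a}^{\times m}$, $a\ge3$, $m\ge1$ & $2^{am}$ & $(2^a-1)^m$ & $\Sy_{2^a}\wr\Sy_m$\\
$\cB(\cD,m)$, $m\ge1$ & $2p^{am}$ & $\kappa^m$ & $(\Aut(\cD)\wr\Sy_m).\mz_2$\\
Petersen & $10$ & $3$ & $\Sy_5$\\
Hoffman--Singleton & $50$ & $7$ & $\PSU(3,5).\mz_2$\\
$\cG_{16}$ & $162$ & $16$ & $\PSU(4,2).\mz_2$\\
$\cG_{56}$, $\cG_{105}$ & $162$ & $56$, $105$ & $\PSU(4,3).\mz_2^2$\\ \hline
\end{tabular}
\caption{Four families and five sporadic graphs}\label{t1}
\end{table}

We close the section with two lemmas.

\begin{lemma}\label{g16}
Let $(T,L)$ be as in Proposition~\ref{twice}(3). Then $N_T(L)=L$, and $T$ has exactly one nontrivial block system on the conjugates of $L$, with $27$ blocks of size $6$. Every $L$-orbit outside the block of $L$ has length divisible by $10$ or $16$. The graph $\cG_{16}$ is connected of valency $16$, and $L$ is primitive on its neighbors.
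\end{lemma}

\begin{proof}
By~\cite{atlas}, the maximal subgroups of $T$ of index dividing $162$ are the conjugates of $K=\mz_2^4\rtimes\Al_5$, so we may take $L<K$. The group $K$ is the derived group of the Weyl group of type $D_5$. It acts on its suborbits of lengths $10$ and $16$ as on the vectors $\pm\epsilon_i$ and on the weights of a half-spin representation. Thus $L$ is transitive on both suborbits, and lies in no other conjugate of $K$. Since $\mathrm D_5$ is maximal and not normal in $\Al_5$, the assertions on $N_T(L)$, blocks and orbits follow.

A subgroup $P\le L$ of order $5$ has normalizer of order $20$ in $T$ and of order $10$ in $L$. So $P$ fixes exactly two vertices, and only one of them is in the block of $L$. As $P$ is irreducible on $\mz_2^4$, the group $L$ permutes its $16$ Sylow $5$-subgroups primitively. Sending each of them to its second fixed vertex gives an $L$-equivariant map onto the neighbors of $L$. The image has at least $10$ elements, so the map is bijective. Finally, the component containing $L$ is a block of size more than $6$, and hence is the whole graph.
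\end{proof}

\begin{lemma}\label{faithful}
Let $\G$ be a bipartite locally primitive graph that is not complete bipartite, and let $A=\Aut(\G)$. Then $A^+$ is faithful on each part. In particular, an abelian subgroup of $A^+$ that is transitive on a part is regular there and is its own centralizer in $A^+$.
\end{lemma}

\begin{proof}
Suppose that the kernel $N$ of $A^+$ on a part $\Delta$ is nontrivial. Then $N$ is nontrivial on $\G(v)$ for some, and hence every, $v\in\Delta$. Since $N\lhd A_v$, each such $\G(v)$ is an $N$-orbit. So two vertices of $\Delta$ with a common neighbor have the same neighbors, and $\G$ is complete bipartite, a contradiction. The last statement holds for every transitive abelian permutation group.
\end{proof}

\section{Cayley graphs from linear codes}\label{s3}

In this section we construct the graphs of affine type and show that they account for all basic graphs with an abelian minimal normal subgroup, apart from complete bipartite graphs.

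Let $\Omega$ be a set of size $k\ge3$. A {\em code} of length $k$ is a subspace $C$ of the space $\F_p^\Omega$ of functions on $\Omega$. Its group $\Aut(C)$ consists of the permutations of $\Omega$ that preserve $C$. Two codes are {\em equivalent} if a bijection of coordinates takes one to the other. Let $\one$ be the constant function $1$. For $\omega\in\Omega$, let $e_\omega$ be the element of the dual space $C^*$ given by evaluation at $\omega$. The set $S=\{e_\omega\mid\omega\in\Omega\}$ spans $C^*$.

Call $C$ {\em admissible} if the $e_\omega$ are nonzero and distinct and, when $p$ is odd, $\one\in C$. For such a code define the graph $\G(C)$ by the rule
\begin{equation}\label{adj}
x\sim y\quad\Longleftrightarrow\quad y-x\in S\cup(-S)
\end{equation}
on the following vertex set.
\begin{itemize}
\item For $p=2$, the vertex set is $V=C^*$. Let $R$ be the group of its translations.
\item For odd $p$, the vertex set is $V\cup E$, where $V=\{x\in C^*\mid x(\one)=0\}$ and $E=\{x\in C^*\mid x(\one)=1\}$. The graph is bipartite with parts $V$ and $E$. Let $R\cong\GD_V$ consist of the translations by $V$ and the maps $x\mapsto e-x$ with $e\in E$.
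\end{itemize}
In both cases we identify $V$ with its group of translations. If $\dim C=n+1$, then $\G(C)$ is connected of order $2p^n$ and valency $k$. It is a Cayley graph on the regular group $R$. The group $\Aut(C)$ acts linearly on $C^*$, and so acts on $\G(C)$. It normalizes $R$, fixes the vertex $0$, and permutes the neighbors of $0$ as it permutes $\Omega$.

\begin{lemma}\label{dict}
\begin{enumerate}
\item[\rm(1)] Two admissible codes $C$ and $C'$ are equivalent if and only if some isomorphism $\G(C)\to\G(C')$ conjugates $V$ to the corresponding group $V'$. The normalizer of $V$ in $\Aut(\G(C))$ is $R\rtimes\Aut(C)$.
\item[\rm(2)] Let $N\le\Aut(\G)$ be an elementary abelian $p$-group. Suppose that $p=2$ and $N$ is regular on vertices, or that $p$ is odd and $N$ is regular on both parts of a bipartition. Then $\G\cong\G(C)$ for an admissible code $C$, with $N$ corresponding to $V$.
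\end{enumerate}
\end{lemma}

\begin{proof}
(1) An equivalence of codes clearly induces such an isomorphism. Conversely, let $g$ be such an isomorphism. After composing with an element of the regular group, we may assume that $g(0)=0$. There is a linear bijection $\lambda:V\to V'$ with $g(x+u)=g(x)+\lambda(u)$ for all vertices $x$ and all $u\in V$. So $g=\lambda$ on $V$. For odd $p$, fix $e\in E$; then $g$ is the restriction of the linear map $u+te\mapsto\lambda(u)+tg(e)$. In either case $g$ is given by a linear bijection $C^*\to C'^*$ taking $S$ to $S'$, and its transpose is an equivalence of codes. Taking $C'=C$ gives the normalizer.

(2) For $p=2$, identify the vertex set with $W=N$. For odd $p$, identify the parts with the subsets $N\times\{0\}$ and $N\times\{1\}$ of $W=N\oplus\F_p$. In both cases do this so that $N$ acts by translations. By connectedness, $\Omega=\G(0)$ spans $W$. Let $C$ consist of the restrictions to $\Omega$ of the linear functions on $W$. Then $C$ is admissible, $C^*=W$, and adjacency in $\G$ is given by Eq~(\ref{adj}).
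\end{proof}

An admissible code $C$ is called {\em basic} if $H=\Aut(C)$ is primitive on $\Omega$ and
\begin{itemize}
\item for odd $p$, the $H$-module $C/\const$ is irreducible;
\item for $p=2$, every proper $H$-submodule of $C$ lies in $\const$.
\end{itemize}
By duality, the first condition says that $V$ is irreducible. Since $\const$ is the only $1$-dimensional submodule of $\F_2^\Omega$, the second says that every nonzero submodule of $V$ has index at most $2$. A submodule of index $2$ is the annihilator of $\one$, and its two cosets form a bipartition of $\G(C)$.

Every primitive group $H_0$ on $\Omega$ preserves a basic code over every field $\F_p$. Indeed, take $C$ minimal among the $H_0$-submodules that are not contained in $\const$ and, for odd $p$, contain $\one$. Primitivity makes $C$ admissible, and minimality makes it basic.

\begin{lemma}\label{codebasic}
Let $C$ be a basic code, $\G=\G(C)$ and $A=\Aut(\G)$.
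\begin{enumerate}
\item[\rm(1)] The graph $\G$ is locally primitive and basic.
\item[\rm(2)] Suppose that $\G$ is not complete bipartite, and is identified with $\G(C')$ for a basic code $C'$ whose translation group $V'$ is normal in $A$. Then $V=V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=\Aut(C)$.

(1) Local primitivity is clear. Suppose that $1\ne N\lhd A$ has more than two orbits, so that $N$ is semiregular. The stabilizer $R_0$ in $R$ of the block $0^N$ is normalized by $H$, has order $|N|$, and has index more than $2$ in $R$. This is impossible for $p=2$.

For odd $p$, irreducibility gives $R_0\cap V=1$. So $N=\langle z\rangle$ has order $2$ and is central in $A$. As the parts have odd size, $z$ interchanges them. By Lemma~\ref{dict}(1), $z=\rho g$ with $\rho\in R\setminus V$ and $g\in H$. Since $\rho$ inverts $V$ and $z$ centralizes it, $g\ne1$. Now $g$ is the image of $z$ in $RH/R\cong H$, so it is a central involution of $H$. A primitive group of degree at least $3$ has no such element.

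(2) The $p$-group $V$ normalizes $V'$, so it centralizes a nontrivial element of $V'$. For $p=2$ the regular abelian group $V$ is self-centralizing in $A$, and for odd $p$ it is self-centralizing in $A^+$ by Lemma~\ref{faithful}. Hence $V_0=V\cap V'$ is a nonzero $H$-submodule of $V$. If $V_0\ne V$, then $p=2$ and $V_0$ is regular on both parts of a bipartition. Lemma~\ref{faithful} then gives $|C_A(V_0)|\le2|V_0|$, so $V=C_A(V_0)=V'$, a contradiction.
\end{proof}

\begin{lemma}\label{abelian}
Let $\G$ be a basic locally primitive graph of order $2p^n$ that is not complete bipartite. If $A=\Aut(\G)$ has an abelian minimal normal subgroup $N$, then $\G\cong\G(C)$ for a basic code $C$ over $\F_p$, with $V\lhd A$ and $A=R\rtimes\Aut(C)$.
\end{lemma}

\begin{proof}
If $N$ is transitive, then it is regular and $p=2$; put $V=N$. Otherwise $\G$ is bipartite, and $N\cong\mz_p^n$ is regular on each part by Lemma~\ref{faithful}. For odd $p$, again put $V=N$. For $p=2$, label the vertices by $N\times\F_2$ so that $N$ acts by translations. Whether $(x,0)$ and $(y,1)$ are adjacent depends only on $x+y$, so $z:(x,i)\mapsto(x,i+1)$ is an automorphism. Put $V=N\times\langle z\rangle$. By Lemma~\ref{faithful}, $V=C_A(N)$.

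In all cases $V\lhd A$. By Lemma~\ref{dict}, $\G\cong\G(C)$ for an admissible code $C$, and $A=R\rtimes\Aut(C)$. So $\Aut(C)=A_0$ is primitive on $\Omega$. Every nonzero submodule of $V$ is normal in $A$ and therefore has at most two orbits. Thus $C$ is basic.
\end{proof}

\section{Basic graphs}

We first deal with nonabelian minimal normal subgroups, then verify Table~\ref{t1}, and finally prove the main theorem.

\begin{lemma}\label{nonabelian}
Let $\G$ be a basic locally primitive graph of order $2p^n$ that is not complete bipartite. If $A=\Aut(\G)$ has a nonabelian minimal normal subgroup $N$, then the pair $(\G,A)$ appears in Table~\ref{t1}.
\end{lemma}

\begin{proof}
Write $N=T_1\times\dots\times T_m$ with each $T_i\cong T$ simple, and let $\{v,w\}$ be an edge. Groups of order dividing $2p^n$ are solvable, so $N_v\ne1$. By Proposition~\ref{quot}, $N_v$ is transitive on $\G(v)$.

\medskip\noindent{\bf Case 1:} $N$ has two orbits, or $p=2$.

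The orbits of $N$ have $p$-power length, and $N$ is faithful on each by Lemma~\ref{faithful}. So $K_i=(T_i)_v$ and $K_i'=(T_i)_w$ are proper subgroups of $p$-power index in $T_i$. By Proposition~\ref{gur} they are maximal, and hence self-normalizing. Since $N_v$ normalizes each $K_i$, we get $N_v=\prod K_i$, and likewise $N_w=\prod K_i'$. Thus $v^N=\prod\Delta_i$ and $w^N=\prod\Delta_i'$, where $\Delta_i$ and $\Delta_i'$ are the coset spaces of $K_i$ and $K_i'$. Moreover $x\in v^N$ and $y\in w^N$ are adjacent if and only if $(x_i,y_i)\in(v_i,w_i)^{T_i}$ for all $i$.

If $K_i=K_i'$, then any two adjacent vertices have the same stabilizer in $T_i$, and $K_i$ fixes every vertex, which is absurd. So $K_i$ moves $w_i$. Let $J$ be an orbit of $A_v$ on the simple factors of $N$. The normal subgroup $\prod_{i\in J}K_i$ of $A_v$ moves $w$, so it is transitive on $\G(v)$. It does not change the coordinates outside $J$, and hence $J$ contains all the factors. As $A_v=N_vA_{vw}$, the triples $(T_i,K_i,K_i')$ are conjugate under $A_{vw}$. We identify them with one triple $(T,K,K')$, and put $|T:K|=p^a$.

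Suppose that $N$ is transitive. Then $p=2$, $a\ge3$, and $T$ is $2$-transitive on the cosets of $K$. So $\G\cong\K_{2^a}^{\times m}$. Since $A$ normalizes $N$, it lies in $\Sy_{2^a}\wr\Sy_m$, and equality holds because this group preserves $\G$.

Suppose that $N$ has two orbits and that $K$ and $K'$ are conjugate in $T$. Then the two parts are isomorphic $N$-sets. By Proposition~\ref{gur}, all orbitals of $T$ on the cosets of $K$ are self-paired. So the map $z$ interchanging corresponding vertices of the two parts is an automorphism, and it centralizes $N$. As $N_v$ and $N_w$ are self-normalizing in $N$, we have $C_{A^+}(N)=1$. Hence $\langle z\rangle=C_A(N)$ is a normal subgroup with $p^n>2$ orbits, a contradiction.

In the remaining case $K$ and $K'$ are not conjugate. By Proposition~\ref{gur} they are a point stabilizer and a block stabilizer of a design $\cD$. The orbits of $T$ on point--block pairs are the flags and the antiflags. After replacing $\cD$ by its complement if necessary, $\G\cong\cB(\cD,m)$. The normalizer of $N$ in the symmetric group on $v^N$ is $\Aut(\cD)\wr\Sy_m$, so $A^+$ is this group by Lemma~\ref{faithful}.

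\medskip\noindent{\bf Case 2:} $N$ is transitive and $p$ is odd.

For a vertex $u$ put $L_i(u)=(T_i)_u$. Since $A=NA_v$, the groups $L_i(v)$ are conjugate under $A_v$. Their common index in the $T_i$ divides $2p^n$, and its $m$th power is divisible by $2p^n$. So the index is $2p^b$ with $b\ge1$, and Proposition~\ref{twice} applies.

Suppose that (4) holds. Let $K(u)=\prod_iN_{T_i}(L_i(u))$. Then $\prod_iL_i(u)\le N_u\le K(u)$, so $|K(u):N_u|$ is a power of $2$. As $|N:K(u)|$ is odd, $|K(u):N_u|=2$. The orbits $u^{K(u)}=\{u,u'\}$ therefore form an $A$-invariant partition into pairs. Also $u'\in u^{T_1}$ and $L_1(u')=L_1(u)$. As in Case~1, connectedness gives $L_1(v)\ne L_1(w)$. So $L_1(v)$ is a point stabilizer for the action of $T_1$ on $w^{T_1}$, and it moves both $w$ and $w'$. By the subdegrees in (4), it maps $w$ to $w'$. Then $\{w,w'\}$ is a nontrivial block of $A_v$ on $\G(v)$, a contradiction.

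In (1)--(3) the group $L_i(v)$ is self-normalizing in $T_i$. Hence $N_v=\prod_iL_i(v)$ and $(2p^b)^m=2p^n$, which gives $m=1$. Also $C_A(T)=1$, so $A\le\Aut(T)$. In (1), $\G$ is complete. In (2), $\G$ is an orbital graph of $T$. The valencies $6$ and $42$ are excluded, since the stabilizers $\Sy_3\times\mz_2$ and $\Sy_7$ have no primitive actions of these respective degrees.

In (3), $|A:T|\le2$, so $A_v$ is solvable and the valency is a prime power. By connectedness and Lemma~\ref{g16}, it is divisible by $10$ or $16$, and so is a power of $2$. Hence $5$ divides $|T_{vw}|$, and $\G=\cG_{16}$. The conjugacy class of $T_v$ is invariant under $\Aut(T)$, so $A=\Aut(T)=T.\mz_2$.
\end{proof}

\begin{lemma}\label{table}
The graphs in Table~\ref{t1} are locally primitive, basic and pairwise non-isomorphic, and their automorphism groups are as listed.
\end{lemma}

\begin{proof}
Let $\G$ be one of the graphs and $A=\Aut(\G)$.

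We begin with local primitivity. A design $\cD$ is self-dual, and a point stabilizer in $\Aut(\cD)$ is $2$-transitive on the $\kappa\ge3$ blocks through the point. The wreath product of a non-regular primitive group with $\Sy_m$ is primitive in product action. So $\cB(\cD,m)$ is locally primitive, and similarly so is $\K_{2^a}^{\times m}$. Both are connected, as any two vertices (in the same part, for $\cB(\cD,m)$) have a common neighbor.

For $\cG_{56}$, the stabilizer of a neighbor in $L=\PSL(3,4)$ is a maximal subgroup $\Al_6$. For $\cG_{105}$ it is a Borel subgroup, and the only intermediate subgroups are two parabolic subgroups. Since $\Al_6$ and the Borel subgroup are self-normalizing in $L$, the group $A_v=L.\mz_2^2$ embeds in $\Aut(L)$. As $|\PGaL(3,4):L|=6$, it contains a duality, which interchanges the two classes of parabolic subgroups. So $A_v$ is primitive on the $105$ neighbors. Lemma~\ref{g16} deals with $\cG_{16}$, and the other graphs are $2$-arc-transitive.

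Next suppose that $1\ne N\lhd A$ has more than two orbits, so that $N$ is semiregular. For $\K_{p^n,p^n}$, the quotient would have valency $p^n$ and at most $p^n$ vertices. For $\cB(\cD,m)$, the group $A^+$ is primitive on both parts, so $N\cap A^+=1$. Then $N$ centralizes $A^+$ and interchanges the parts, although the actions on points and on blocks are inequivalent. For $\cG_{16}$, Lemma~\ref{g16} gives $|N|=6$. Then $T=\PSU(4,2)$ centralizes $N$, although its point stabilizer is self-normalizing. All the other graphs are vertex-primitive. So every graph in the table is basic.

Order, valency and bipartiteness distinguish the graphs, except within the third and fourth rows. There the number $|\G(x)\cap\G(y)|$, with $x=y$ allowed, takes exactly $m+1$ nonzero values. So $\G$ determines $m$, and then $p^a$ and $\kappa$, and these determine $\cD$.

The group of $\K_{p^n,p^n}$ is well known. For the other graphs it now suffices, by Lemma~\ref{nonabelian}, to show that $A$ has no abelian minimal normal subgroup. Suppose that it has one. By Lemma~\ref{abelian}, $\G$ is bipartite or has $2$-power order, so it is $\K_{2^a}^{\times m}$ or $\cB(\cD,m)$. Moreover $A_0$ acts linearly on $V$. Hence an automorphism fixing a vertex $v$ has a $p$-power number of fixed points, counted in the whole graph if $p=2$ and in the part of $v$ if $p$ is odd.

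Let $t$ be a $3$-cycle of $\Sy_{2^a}$, a transvection of $\PSL(d,q)$, or an involution of $\PSL(2,11)$. Then $(t,1,\dots,1)$ fixes $cp^{a(m-1)}$ tuples of points, where $c=2^a-3$, $(q^{d-1}-1)/(q-1)$ or $3$, respectively. In each case $c>1$ and $p\nmid c$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be a prime and $n$ a positive integer. The basic locally primitive graphs of order $2p^n$ are precisely the graphs of this order in Table~\ref{t1} and the graphs $\G(C)$, where $C$ is a basic code of dimension $n+1$ over $\F_p$. The graphs in Table~\ref{t1} have the automorphism groups listed there. For a basic code $C$ the following hold.
\begin{enumerate}
\item[\rm(1)] If $\G(C)$ is in Table~\ref{t1}, then it is $\K_{p^n,p^n}$, $\K_{2^a}^{\times m}$ with $a\ge3$, the Heawood graph or $\cB_{11}$.
\item[\rm(2)] Otherwise $\Aut(\G(C))=R\rtimes\Aut(C)$, where $R\cong\mz_2^{n+1}$ for $p=2$ and $R\cong\GD_{\mz_p^n}$ for odd $p$. In this case a basic code $C'$ satisfies $\G(C')\cong\G(C)$ if and only if it is equivalent to $C$.
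\end{enumerate}
\end{theorem}

\begin{proof}
The first two assertions follow from Lemmas~\ref{codebasic}(1), \ref{abelian}, \ref{nonabelian} and~\ref{table}. Let $C$ be a basic code, $\G=\G(C)$, $A=\Aut(\G)$ and $H=\Aut(C)$.

(1) The graph $\G$ is bipartite or has $2$-power order. So we need only consider $\G\cong\cB(\cD,m)$, where $p$ is odd. Let $N=T^m$ be the socle of $A^+=\Aut(\cD)\wr\Sy_m$. The $p$-group $V$ normalizes a Sylow $p$-subgroup of $N$, and so centralizes a nontrivial element of $N$. By Lemma~\ref{faithful}, $V\cap N\ne1$, and irreducibility gives $V\le N$. Comparing orders, $V$ is a Sylow $p$-subgroup of $N$. The Sylow $p$-subgroups of $T$ are cyclic, so $a=1$.

By Lemma~\ref{dict}(1), $H\cong Q\wr\Sy_m$, where $Q$ is a point stabilizer in the normalizer of $\mz_p$ in $\Aut(\cD)$. The group $Q\le\Aut(\mz_p)$ is cyclic. Its order is $5$ if $T=\PSL(2,11)$, and is $d\,|\Aut(\F_q)|$ if $T=\PSL(d,q)$. The diagonal copy of $Q$ is central in $H$, and a primitive group with nontrivial center is regular of prime order. So $m=1$ and $\kappa=|Q|$ is prime. If $T=\PSL(2,11)$, this gives $\cB_{11}$. Otherwise $d=\kappa\ge(q^{d-1}-1)/(q-1)$, which forces $(d,q,\kappa)=(3,2,3)$ and gives the Heawood graph.

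(2) The graph $\G$ is basic and not in Table~\ref{t1}. By Lemmas~\ref{nonabelian} and~\ref{abelian}, it is the graph of a basic code whose translation group is normal in $A$. By Lemma~\ref{codebasic}(2), this normal subgroup is the translation group in every representation of $\G$ as the graph of a basic code. Both statements now follow from Lemma~\ref{dict}(1).
\end{proof}

\section{Basic $2$-arc-transitive graphs}

In this section we find the basic codes with $2$-transitive group in odd characteristic. Let $I$ be the space of functions on $\Omega$ with sum zero. The {\em heart} of a permutation group on $\Omega$ is the module $Y=(I+\const)/\const$. It has dimension $k-2$ if $p\mid k$, and $k-1$ otherwise.

A $2$-transitive group $H$ is affine or almost simple. In the latter case let $T$ denote its socle, except that we put $T=H$ for $H=\mathrm{Ree}(3)\cong\PGaL(2,8)$ of degree $28$. Then $T$ is $2$-transitive. The next result is due to Mortimer~\cite{Mor}; the case of the Ree groups is completed by the Brauer trees of Hiss~\cite{H91}.

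\begin{prop}\label{heart}
Let $H$ be $2$-transitive of degree $k$, and let $Y$ be its heart over $\F_p$.
\begin{enumerate}
\item[\rm(1)] If $H$ is affine and $p\nmid k$, then $Y$ is irreducible.
\item[\rm(2)] If $H$ is almost simple and $p$ is odd, then $Y$ is irreducible unless $(T,k,p)$ is in Table~\ref{t2}.
\item[\rm(3)] If $H$ is almost simple, $p=2$ and $k$ is prime, then $Y$ is reducible exactly when $T=\M_{23}$, or $T=\PSL(d,q)$ with $d\ge3$, $q$ even and $k=(q^d-1)/(q-1)$.
\end{enumerate}
\end{prop}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|l|l|}
\hline
Row & $T$ & $k$ & Odd prime $p$ & $n$ & $N_{\Sy_k}(T)$\\ \hline
1 & $\PSL(d,q)$, $d\ge3$ & $\frac{q^d-1}{q-1}$ & $q=p^f$ & $\binom{p+d-2}{d-1}^f$ & $\PGaL(d,q)$\\
2 & $\PSU(3,q)$, $q>2$ & $q^3+1$ & $p\mid q+1$ & $q^2-q$ & $\Aut(T)$\\
3 & $\mathrm{Sz}(q)$, $q=2s^2>2$ & $q^2+1$ & $p\mid q+2s+1$ & $s(q-1)$ & $\Aut(T)$\\
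4 & $\mathrm{Ree}(q)$, $q=3s^2\ge3$ & $q^3+1$ & $p\mid q+3s+1$ & $s(q^2-1)$ & $\Aut(T)$\\
5 & $\mathrm{Ree}(q)$, $q=3s^2>3$ & $q^3+1$ & $p\mid q+1$ & $\frac{s(q-1)(q+3s+1)}2$ & $\Aut(T)$\\
6 & $\PSL(2,11)$ & $11$ & $3$ & $5$ & $T$\\
7 & $\M_{11}$ & $12$ & $3$ & $5$ & $T$\\
8 & $\mathrm{HS}$ & $176$ & $3$ & $49$ & $T$\\
9 & $\mathrm{Co}_3$ & $276$ & $3$ & $126$ & $T$\\ \hline
\end{tabular}
\caption{Reducible hearts in odd characteristic}\label{t2}
\end{table}

We shall show that each of these hearts has a unique minimal submodule. For linear groups this is part of the submodule lattice found by Bardoe and Sin~\cite{BS}, and we include a direct proof. Here $p=2$ is allowed. Write $[W]$ for the characteristic function of the set of projective points in a subspace $W$ of $\F_q^d$. Let $D(d,q)$ be the $\F_p$-span of the differences $[W]-[W']$, where $W$ and $W'$ are hyperplanes.

\begin{lemma}\label{hyper}
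Let $T=\PSL(d,q)$ act on projective points, with $d\ge3$ and $q=p^f$. Then $D(d,q)$ is a proper submodule of $I$ of dimension $\binom{p+d-2}{d-1}^f$, and it lies in every nonzero $T$-submodule of $I$.
\end{lemma}

\begin{proof}
Let $M$ be a nonzero submodule of $I$. A Sylow $p$-subgroup of $T$ fixes some nonzero $\phi\in M$. Its orbits on points are the differences of consecutive terms of a flag $0=W_0<W_1<\dots<W_d$, so $\phi=\sum_{j=1}^dc_j[W_j]$. Since $k\equiv1\pmod p$, we have $\one\notin I$, and so $c_j\ne0$ for some $j<d$. Choose $g\in T$ moving $W_j$ and fixing the other terms of the flag. Then $\phi-\phi^g=c_j([W_j]-[W_j^g])\in M$.

The group $T$ is transitive on pairs of $j$-spaces that meet in dimension $j-1$, and any two $j$-spaces are linked by a chain of such pairs. So $M$ contains $[W]-[W']$ for all $j$-spaces $W,W'$. The characteristic function of a $(j+1)$-space is the sum of those of its $q+1$ subspaces of dimension $j$ through a fixed $(j-1)$-space. By induction on $j$ we get $D(d,q)\le M$.

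The same identity shows that the hyperplanes span $D(d,q)\oplus\const$. This space has dimension $\binom{p+d-2}{d-1}^f+1$ by~\cite{Smith}. Finally, $D(d,q)$ is orthogonal to the characteristic function of a projective line, which is not constant. Hence $D(d,q)\ne I$.
\end{proof}

The next lemma obtains the minimal submodule from the composition factors alone.

\begin{lemma}\label{form}
Let $T$ be $2$-transitive, and let $Y$ be its heart over a field of odd characteristic. Suppose that the composition factors of $Y$, with multiplicity, are $W,W^*,X_1,\dots,X_t$, where $t\ge1$ and each $X_i$ is self-dual and occurs only once. Then $Y$ has a unique minimal submodule, and it is isomorphic to $W$ or $W^*$.
\end{lemma}

\begin{proof}
Let $\delta_\alpha$ be the characteristic function of $\alpha\in\Omega$, and fix $\gamma\in\Omega$. The vectors $u_\alpha=\delta_\alpha-\delta_\gamma$, for $\alpha\ne\gamma$, form a basis of $I$. Let $b$ be an invariant symmetric bilinear form on $I$. By $2$-transitivity, $b(\delta_\alpha-\delta_\beta,\delta_\alpha-\delta_\beta)$ has the same value $c$ for all $\alpha\ne\beta$. Hence $b(u_\alpha,u_\alpha)=c$ and $b(u_\alpha,u_\beta)=c/2$. So $b$ is a multiple of the standard form, which induces a nondegenerate form on $Y$.

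It follows that no quotient of $Y$ by a nonzero submodule has a nonzero invariant symmetric form. If $0<M<Y$, then $M^*\cong Y/M^\perp$ is such a quotient. Therefore $M$ carries no nondegenerate invariant symmetric form.

In particular, a minimal submodule $M$ satisfies $M\le M^\perp$. So $M$ and $M^*\cong Y/M^\perp$ occupy two different places in a composition series. Thus $M$ is not one of the $X_i$, and $M\cong W$ or $W^*$. If $M'$ were a second minimal submodule, then $M\oplus M'\cong W\oplus W^*$. This submodule is proper because $t\ge1$. But the pairing of $W$ with $W^*$ gives it a nondegenerate invariant symmetric form, a contradiction.
\end{proof}

\begin{lemma}\label{unique}
In each row of Table~\ref{t2}, the heart of $T$ over $\F_p$ has a unique minimal submodule. It is proper and has dimension $n$.
\end{lemma}

\begin{proof}
Row~1 is Lemma~\ref{hyper}. For the other rows we work over $\overline{\F}_p$. This suffices, since a unique minimal submodule is stable under the Galois group and hence is defined over $\F_p$.

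In Row~2, the heart of $\mathrm{PGU}(3,q)$ has composition factors $W,W,X$, where $W$ is the Weil module of dimension $q^2-q$ and $\dim X=(q-1)(q^2-q+1)$; see \cite{H04,OW}. Both are self-dual, and $W$ stays irreducible on $T$. Since $T$ has index $1$ or $3$, the restriction of $X$ is irreducible or is the sum of three non-isomorphic conjugates. In the latter case duality commutes with a cyclic permutation of the three, and so fixes each of them. The constituents of $X$ have dimension prime to $q$, so none is $W$. Now Lemma~\ref{form} applies.

In Rows~3--5, $p$ divides $k$, a point stabilizer has order prime to $p$, and the Sylow $p$-subgroups are cyclic. So the permutation module, whose character is $1+\mathrm{St}$, is the projective cover of the trivial module. It is uniserial, because the trivial character is a non-exceptional leaf of the Brauer tree. The minimal submodule of its heart labels an edge next to the trivial edge in the cyclic order around $\mathrm{St}$. The trees are given in \cite{Bur,H91}; see also~\cite{Sau} for their planar embeddings. In each row, the two edges next to the trivial one are the irreducible reductions of a complex conjugate pair of characters of the degree $n$ in Table~\ref{t2}. For $\mathrm{Ree}(3)$, where $p=7$, one may instead restrict to $\PSL(2,8)$. The permutation module is then uniserial with factors of dimensions $1,8,1,8,1,8,1$, so $n=8$.

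For Rows~6--9 we use the $3$-modular decomposition numbers \cite{CTbl,JLPW}. In Rows~6 and~7 the heart has two composition factors, both of dimension $5$. In Row~6 the permutation module is $\const\oplus I$ and has a $2$-dimensional endomorphism algebra. So $Y\cong I$ is indecomposable, and hence uniserial. The heart in Row~7 restricts to this module on a point stabilizer $\PSL(2,11)$, so it too is uniserial. In Rows~8 and~9 the factors are $W,W^*,X$, of dimensions $49,49,77$ and $126,126,22$ respectively, and Lemma~\ref{form} applies.
\end{proof}

For a row of Table~\ref{t2}, let $C(T,p)$ be the preimage in $\F_p^\Omega$ of the submodule in Lemma~\ref{unique}. It is determined up to equivalence, because the action of $T$ is unique up to permutation isomorphism. For odd $p$ and $k\ge3$, define
\begin{equation}\label{generic}
\cU(k,p)=\G(I+\const).
\end{equation}

\begin{theorem}\label{twoarc}
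Let $p$ be an odd prime. The basic $2$-arc-transitive graphs of order $2p^n$ are the following, and no two of them are isomorphic:
\begin{enumerate}
\item[\rm(1)] $\K_{2p^n}$, $\K_{p^n,p^n}$, $\cB(\cD,1)$, the Petersen graph and the Hoffman--Singleton graph, with orders and automorphism groups as in Table~\ref{t1};
\item[\rm(2)] $\cU(k,p)$ with $k\ge3$ and $(k,p)\ne(3,3)$, where $n=k-2$ if $p\mid k$ and $n=k-1$ otherwise, with automorphism group $\GD_{\mz_p^n}\rtimes\Sy_k$;
\item[\rm(3)] $\G(C(T,p))$ with $T,k,p,n$ as in Table~\ref{t2}, with automorphism group $\GD_{\mz_p^n}\rtimes N_{\Sy_k}(T)$.
\end{enumerate}
In {\rm(2)} and {\rm(3)} the valency is $k$.
\end{theorem}

\begin{proof}
The graphs in (1) are $2$-arc-transitive, and the other graphs of Table~\ref{t1} with $p$ odd are not. Indeed, the local action of $\cB(\cD,m)$ has rank $m+1$, and for $\cG_k$ the order of a vertex stabilizer is not divisible by $k-1$.

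Let $\G$ be a basic $2$-arc-transitive graph outside Table~\ref{t1}. By Theorem~\ref{main}, $\G=\G(C)$ for a basic code $C$, and $H=\Aut(C)$ is $2$-transitive. By Lemma~\ref{faithful}, $H$ is faithful on the irreducible module $V$, so it has no nontrivial normal $p$-subgroup. Thus $H$ is almost simple, or is affine with $p\nmid k$.

Put $D=C/\const$. If $D\not\le Y$, then $D\cap Y=0$, so $p\mid k$ and $\dim D=1$. Then $\G$ is bipartite of order $2p$ and valency at least $p$, so it is complete bipartite, a contradiction. Hence $D\le Y$. If $D=Y$, then $\G=\cU(k,p)$, and $(k,p)\ne(3,3)$ because $\cU(3,3)=\K_{3,3}$. Otherwise $(T,k,p)$ is in Table~\ref{t2} by Proposition~\ref{heart}. The unique minimal $T$-submodule of $Y$ is $H$-invariant and lies in $D$, so it equals $D$. Thus $C=C(T,p)$.

Conversely, the codes in (2) and (3) are basic, and are invariant under $\Sy_k$ and $N_{\Sy_k}(T)$ respectively. So their graphs are basic and $2$-arc-transitive. In each case $n\ge2$ and $k<p^n$, so Theorem~\ref{main}(1) shows that they are not in Table~\ref{t1}. Hence their groups are $R\rtimes\Aut(C)$.

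We check that $(p,k,n)$ determines the row of Table~\ref{t2} and the group $T$. Only in Row~1 is $k\equiv1\pmod p$, and there $q$ is the $p$-part of $k-1$. In Rows~2--5, $k-1$ is a proper power of a prime $\ell$, which is not so in Rows~6--9. If Rows~2 and~3 have the same $k$, then $\ell=2$, and the odd parts $(k-1)^{1/3}-1$ and $(k-1)^{1/2}-1$ of $n$ differ. Row~2 differs from Rows~4 and~5 in the $3$-part of $n$, and Rows~4 and~5 differ in $p$.

It follows that the listed graphs are pairwise non-isomorphic, as $n<\dim Y$ in (3). Finally, the first part of the proof applies to $H=\Aut(C(T,p))$. It shows that $H$ normalizes a group from Table~\ref{t2} with the same $(p,k,n)$, which must be a conjugate of $T$ in $\Sy_k$. Since $H\ge N_{\Sy_k}(T)$, equality holds.
\end{proof}

\section{Basic symmetric graphs of prime valency}\label{s6}

We now apply the preceding sections to graphs of odd prime valency $r$. The codes involved are cyclic, and we use Burnside's theorem that a transitive group of degree $r$ is either contained in $\mathrm{AGL}(1,r)$ or is $2$-transitive and almost simple. This is the usual approach to the groups of cyclic codes; see~\cite{BK}.

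Let $p\ne r$ and $\Omega=\mz_r$. Then $\F_p^\Omega=\const\oplus I$, and the two summands have no common composition factor for $\mz_r$. So the basic codes of length $r$ are the codes $D$ (for $p=2$) and $\const\oplus D$ (for odd $p$), where $0\ne D\le I$ and $\Aut(D)$ is transitive on $\Omega$ and irreducible on $D$. We refer to the resulting graph as the graph of $D$. Its order is $2^{\dim D}$ for $p=2$ and $2p^{\dim D}$ for odd $p$.

Fix $\zeta\in\overline{\F}_p$ of order $r$. The $\mz_r$-submodules of $I$ correspond to the sets $J\subseteq\mz_r\setminus\{0\}$ with $pJ=J$. The submodule $D_J$ consists of the $\F_p$-valued functions in the span of the functions $x\mapsto\zeta^{jx}$, $j\in J$. A multiplier $x\mapsto\ell x$ makes $D_J$ equivalent to $D_{\ell J}$, and preserves $D_J$ exactly when $\ell J=J$.

Let $e$ divide $r-1$, with $p^e\equiv1\pmod r$, and let $L$ be the group of units of $\mz_r$ of order dividing $e$. Then $p\in L$, and $D_L$ is irreducible of dimension $e$ for $\mz_r\rtimes L$. Denote its graph by $\cC(r,p,e)$. The dual of $D_L$ is $W=\F_p[x]/\big(\prod_{j\in L}(x-\zeta^j)\big)$, with evaluation at $i$ corresponding to $x^i$. Regarding $W$ as an additive group, we have
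\begin{equation}\label{cyclo}
\cC(r,p,e)\cong
\begin{cases}
\Cay(W,\{x^i\mid0\le i<r\}), & p=2,\\
\Cay(\GD_W,\{(x^i,h)\mid0\le i<r\}), & p\text{ odd}.
\end{cases}
\end{equation}
In particular, $\cC(3,7,1)$ is the Heawood graph, $\cC(5,11,1)=\cB_{11}$, and $\cC(r,2,e)=\K_{r+1}$ when $r=2^e-1$.

If $r=(q^d-1)/(q-1)$ with $d\ge3$ and $q=p^f$, let $\cP(d,q)$ be the graph of the module $D(d,q)$ of Lemma~\ref{hyper}.

\begin{theorem}\label{prime}
Let $r$ be an odd prime and $p$ a prime. The basic symmetric graphs of valency $r$ whose order is twice a power of $p$ are the following, and no two of them are isomorphic:
\begin{enumerate}
\item[\rm(1)] $\K_{r+1}$ if $r+1$ is twice a power of $p$; $\K_{r,r}$ if $p=r$; the Petersen graph, the Heawood graph, $\cB_{11}$ and the Hoffman--Singleton graph, for $(r,p)=(3,5)$, $(3,7)$, $(5,11)$ and $(7,5)$ respectively;
\item[\rm(2)] $\cU(r,r)$, of order $2r^{r-2}$, if $p=r\ge5$;
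\item[\rm(3)] $\cP(d,q)$, if $r=(q^d-1)/(q-1)$ with $d\ge3$ and $q=p^f>2$;
\item[\rm(4)] $\cC(r,p,e)$, for each divisor $e$ of $r-1$ such that $p^e\equiv1\pmod r$ and $(r,p,e)$ is not $(3,7,1)$, $(5,11,1)$ or $(2^e-1,2,e)$.
\end{enumerate}
The graphs in {\rm(2)--(4)} have automorphism group $R\rtimes H$, with $R$ as in Theorem~\ref{main}. Here $H=\Sy_r$ in {\rm(2)}, $H=\PGaL(d,q)$ in {\rm(3)}, and in {\rm(4)}
\[
H=\begin{cases}
\Sy_r, & e=r-1,\\
\PSL(2,11), & (r,p,e)=(11,3,5),\\
\M_{23}, & (r,p,e)=(23,2,11),\\
\mz_r\rtimes\mz_e, & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
All the listed graphs are symmetric and basic by Theorem~\ref{main}. Conversely, let $\G$ be basic and symmetric of valency $r$ and order $2p^n$.

Suppose that $\G$ is in Table~\ref{t1}. To see that it is in (1), only $\cB(\cD,m)$ needs attention. Here $m=1$ and $\kappa=r$. So $\G=\cB_{11}$, or else $r=(q^{d-1}-1)/(q-1)$. In the latter case both $d-1$ and $d$ are prime, so $d=3$ and $r=q+1$ is a Fermat prime. If $q>2$, then $q=s^2$, and $q^2+q+1=(s^2+s+1)(s^2-s+1)$ is a product of two coprime integers greater than $1$. So $q=2$, and $\G$ is the Heawood graph.

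Now suppose that $\G=\G(C)$ is not in Table~\ref{t1}, and let $H=\Aut(C)$. If $p=r$, then $H$ has no normal subgroup of order $r$, since it is faithful and irreducible on $V$. So $H$ is $2$-transitive. No row of Table~\ref{t2} has $k=p$, so Theorem~\ref{twoarc} gives (2) and its group. Assume from now on that $p\ne r$. Then $\G$ is the graph of some $D=D_J$, and $H=\Aut(D)$.

\medskip\noindent{\bf Case 1:} $H$ is solvable.

Then $H=\mz_r\rtimes L$, where $L=\{\ell\mid\ell J=J\}$ contains $p$. Every coset of $L$ in $J$ gives an $H$-submodule of $D$, so $J$ is a single coset. After applying a multiplier, $J=L$. Hence $\G\cong\cC(r,p,e)$ and $H=\mz_r\rtimes\mz_e$, where $e=|L|=\dim D$.

\medskip\noindent{\bf Case 2:} $H$ is not solvable.

If $D=I$, then $\G\cong\cC(r,p,r-1)$ and $H=\Sy_r$. Otherwise Proposition~\ref{heart} leaves three possibilities. The first two are $(H,r,p)=(\PSL(2,11),11,3)$ and $(\M_{23},23,2)$. Both occur, since the hearts are reducible. In both, $p$ generates the group of nonzero squares modulo $r$, so $J$ is a coset of this group and $\G\cong\cC(r,p,(r-1)/2)$.

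In the third, $H$ has socle $\PSL(d,q)$ with $d\ge3$ and $q=p^f$. Note that $q$ is the $p$-part of $r-1$, so $r$ and $p$ determine $(d,q)$. By Lemma~\ref{hyper}, $D=D(d,q)$, and so $H=\PGaL(d,q)$ and $\G\cong\cP(d,q)$. Here $q>2$, because $\cP(d,2)$ has order $2^d=r+1$ and is complete.

\medskip
This shows that the list is complete. By Theorem~\ref{main}(1), no graph in (2)--(4) is in Table~\ref{t1}. So each has automorphism group $R\rtimes H$, and the analysis above applies to it. The graphs in (4) have distinct orders. It remains to show that none of them is a graph $\cP(d,q)$ in (3); their groups can then be read from Cases~1 and~2.

Suppose that $\cC(r,p,e)\cong\cP(d,q)$. By Theorem~\ref{main}(2) the codes are equivalent, so $e=\dim D(d,q)$ and $\mz_r\rtimes\mz_e\le\PGaL(d,q)$. The normalizer of the Singer group $\mz_r$ in $\PGaL(d,q)$ has order $rdf$. Therefore
\[
df\ \ge\ e\ =\ \binom{p+d-2}{d-1}^f\ \ge\ d^f\ \ge\ df .
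\]
As $d\ge3$, equality forces $p=2$ and $f=1$, contrary to $q>2$.
\end{proof}

For $r=5$, Theorem~\ref{prime} gives $\K_6$, $\K_{5,5}$, the graph $\cU(5,5)$ of order $250$, and the graphs $\cC(5,p,e)$ with $e\in\{1,2,4\}$ and $p^e\equiv1\pmod5$. These last include $\cB_{11}$ and the folded hypercube $\cC(5,2,4)$ of order $16$. This is the main theorem of Feng, Zhou and Li \cite[Theorem~5.3]{FZL}.

\end{document}
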